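\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orthonormal bases with uniformly transverse zeros]{Orthonormal bases of holomorphic sections with uniformly transverse zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

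\begin{abstract}
We prove that the holomorphic sections of a high power $L^p$ of a positive line bundle admit an orthonormal basis all of whose members are uniformly bounded and uniformly transverse to zero in the sense of Donaldson. As a consequence, no member has a hole or an excess of zeros at any scale above $p^{-1/2}$, and on a Riemann surface the zeros of every member are uniformly separated. We also show that a random orthonormal basis has this property with probability $\exp(-p^{2m+o(1)})$ in dimension $m$. The construction works for sections twisted by any vector bundle, hence in every codimension. It also works on compact subsets of complete Hermitian manifolds, which covers cusp forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zeros of holomorphic sections and orthonormal bases}
Let $(L,h)$ be a positive line bundle on a compact complex manifold $X$ of dimension $m$. Shiffman and Zelditch \cite{SZ99} proved that the zeros of random sections of $L^p$ equidistribute as $p\to\infty$, and they studied random orthonormal bases as a model for bases of eigensections. Following Sodin and Tsirelson \cite{ST05}, Shiffman, Zelditch and Zrebiec \cite{SZZ} showed that a hole or an excess of zeros in a fixed open set has probability at most $\exp(-cp^{m+1})$. Drewitz, Liu and Marinescu \cite{DLM} extended this estimate, and the underlying control of the supremum norm, to punctured Riemann surfaces, complete Hermitian manifolds and non-Gaussian ensembles. On compact curves the hole event has since been analyzed in \cite{DGW,WX}.

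The natural length scale of the zeros is $p^{-1/2}$, and at this scale random sections are irregular. There are about $p^m$ almost independent cells, and each has a fixed chance of containing a hole, an almost singular zero or a large value. For instance, the supremum of a random section of unit norm is of order $\sqrt{\log p}$ \cite{FZ}. Two lines of work ask how far such irregularities can be removed.

The first concerns a single section. Donaldson \cite{Do96} constructed bounded sections which are transverse to zero uniformly at scale $p^{-1/2}$, and Auroux \cite{Au} extended his method to vector bundles. For curves, see the recent work of Hedenmalm and Xie \cite{HX}.

The second concerns whole orthonormal bases, but only their size. Answering a question of Rudin, Bourgain \cite{Bo85,Bo16} found uniformly bounded orthonormal bases on $\mathbb{P}^1$ and $\mathbb{P}^2$. Shiffman \cite{Sh} conjectured that they exist on every $X$, and bounded systems of proportional size were obtained in \cite{Sh,MO}. Projective spaces of all dimensions were recently settled by Gon\c{c}alves, Ferreira and Radziwi\l\l\ \cite{GFR} and by Wang, Zhang and Zhu \cite{WZZ}; for holomorphic sections see the preprint \cite{UB}. An upper bound, however, excludes neither holes nor multiple zeros.

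In this paper we show that Donaldson's theorem holds for all members of one complete orthonormal basis simultaneously. Thus the deviations whose probabilities are estimated in \cite{SZZ,DLM} can be eliminated for every member of a basis, at every point, and at every scale down to $p^{-1/2}$. The obstacle is completeness. Donaldson's method adds to a section about $p^m$ local corrections tailored to it, whereas a member of an orthonormal basis cannot be moved without moving the others.

\subsection{Geometric setting}\label{ss:setting}
Let $(X,\omega)$ be a connected complete Hermitian manifold of dimension $m\geq1$, with volume form $\mathrm{dV}=\omega^m/m!$. Let $(L,h)$ be a Hermitian holomorphic line bundle and $E$ a Hermitian holomorphic vector bundle of rank $r$. Write $R^{\det}$ for the curvature of $K_X^*$. As in \cite[Theorem 6.1.1]{MM07}, we assume that for some $\varepsilon_0,C>0$,
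\begin{equation}\label{eq:hyp}
iR^L>\varepsilon_0\omega,\qquad i(R^{\det}+R^E)>-C\omega\,\mathrm{Id}_E,\qquad |\partial\omega|<C.
\end{equation}
Set $F_p=L^p\otimes E$, and let $H_p=H^0_{(2)}(X,F_p)$ be the Hilbert space of square integrable holomorphic sections. We also assume that
\begin{equation}\label{eq:dim}
d_p:=\dim H_p=\mathcal{O}(p^m).
\end{equation}
Both assumptions hold if $X$ is compact and $L$ is positive. For trivial $E$ of rank one this is the setting of \cite[Subsection 1.6]{DLM}, which includes the punctured Riemann surfaces of that paper.

\subsection{Quantitative transversality}
Let $\nabla$ be the Chern connection. For $s\in H_p$, view $\nabla s(x)$ as a linear map $T^{(1,0)}_xX\to F_{p,x}$ and set
\[
\cJ s(x)=|s(x)|+p^{-1/2}|\nabla s(x)|,\qquad
\cT s(x)=|s(x)|+p^{-1/2}\min_{v\in F_{p,x},\,|v|=1}|\nabla s(x)^*v|,
\]
where $|\nabla s(x)|$ is the operator norm. The two quantities agree if $r=1$. In general,
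\begin{equation}\label{eq:lip}
|\cT s-\cT s'|\leq\cJ(s-s'),\qquad \cT(\lambda s)=|\lambda|\,\cT s\quad(\lambda\in\C).
\end{equation}
A lower bound $\cT s\geq\eta$ with $\eta>0$ independent of $p$ is Donaldson's uniform transversality. It says that $p^{-1/2}\nabla s$ has a bounded right inverse wherever $s$ is small.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp} and \eqref{eq:dim}, and let $K\subset X$ be compact. There exist $\eta,C>0$ such that for $p\gg0$ the space $H_p$ has an orthonormal basis $S^p_1,\dots,S^p_{d_p}$ with
\begin{equation}\label{eq:main}
|S^p_j(x)|\leq C\quad\text{and}\quad \cT S^p_j(x)\geq\eta\qquad\text{for all }x\in K,\ 1\leq j\leq d_p.
\end{equation}
In particular, if $X$ is compact, then \eqref{eq:main} holds on all of $X$.
\end{theorem}

The new assertion is the lower bound. For $r\leq m$ it makes each of the $d_p$ zero sets a Donaldson submanifold of codimension $r$. For $r>m$ it says that $\eta\leq|S^p_j|\leq C$ everywhere on $K$.

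We next spell out the consequences for divisors. Let $Z_s$ be the zero set of $s$. As in \cite{DLM}, $\Vol^L_{2k}$ denotes the volume defined by $c_1(L,h)^k/k!$.

\begin{theorem}\label{thm:zeros}
Assume \eqref{eq:hyp} and \eqref{eq:dim} with $E$ the trivial line bundle, and let $U\subset X$ be open and relatively compact. There exists $C>0$ such that for $p\gg0$ the space $H^0_{(2)}(X,L^p)$ has an orthonormal basis of which every member $s$ has the following properties.

{\rm(a)} Every ball of radius $Cp^{-1/2}$ centered in $U$ meets $Z_s$, and for $x\in U$,
\[
C^{-1}\sqrt p\,\dist(x,Z_s)\leq|s(x)|\leq C\sqrt p\,\dist(x,Z_s).
\]

{\rm(b)} The divisor of $s$ is smooth and reduced in $U$. If $m=1$, distinct zeros in $U$ are at distance at least $C^{-1}p^{-1/2}$.

{\rm(c)} For every smooth $(m-1,m-1)$-form $\varphi$ with compact support in $U$,
\[
\Big|\Big(\frac1p[\Div(s)]-c_1(L,h),\varphi\Big)\Big|\leq\frac Cp\sup|\partial\bar\partial\varphi|.
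\]

{\rm(d)} For every open set $W\subset U$, which may depend on $p$,
\[
\Big|\frac1p\Vol^L_{2m-2}(Z_s\cap W)-m\Vol^L_{2m}(W)\Big|\leq C\Vol^L_{2m}\big(\{x:\dist(x,\partial W)\leq p^{-1/2}\}\big).
\]
\end{theorem}

On a compact curve the number of zeros is proportional to $p$, so the hole radius in (a) and the separation in (b) both have the best possible order.

Our last result is a large deviation estimate for the zeros of a random orthonormal basis. Let $\mathbf{P}_p$ be the Haar probability measure on the set of orthonormal bases of $H_p$.

\begin{theorem}\label{thm:ld}
In the setting of Theorem \ref{thm:main}, suppose that $K$ has nonempty interior. If $\eta>0$ is small enough and $C$ is large enough, there exist $c',C'>0$ such that for $p\gg0$,
\[
e^{-C'p^{2m}\log p}\leq\mathbf{P}_p\big(\text{the basis satisfies \eqref{eq:main}}\big)\leq e^{-c'p^{2m}}.
\]
The upper bound holds for every $\eta>0$, even if only the transversality in \eqref{eq:main} is required.
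\end{theorem}

We do not know whether the logarithm can be removed, and we do not estimate $\eta$ explicitly.

\subsection{Intermediate results: an approach to Theorem \ref{thm:main}}
Call a family $(v_i)$ in a Hilbert space a \emph{Bessel family} if $\sum_i|\langle u,v_i\rangle|^2\leq|u|^2$ for all $u$.

\begin{proposition}\label{prop:flat}
For each $\Lambda\geq1$ there is $C_\Lambda$ with the following property. Given a Bessel family of at most $\Lambda d$ vectors $v_i\in\C^d$, there is an orthonormal basis $(u_j)$ of $\C^d$ with $|\langle u_j,v_i\rangle|\leq C_\Lambda d^{-1/2}$ for all $i,j$.
\end{proposition}

This gives bounded bases, for which we claim no novelty. We include a proof because we need bounded bases of arbitrary large subspaces of $H_p$, and because of the following consequence.

\begin{proposition}\label{prop:dil}
Every $k\times k$ matrix of operator norm at most $1$ is the upper left block of a $2k\times2k$ unitary matrix whose other entries have modulus at most $Ck^{-1/2}$, where $C$ is an absolute constant.
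\end{proposition}

The proof of Theorem \ref{thm:main} runs as follows. We set aside four orthogonal subspaces of $H_p$. Each has small relative dimension but contains localized sections almost everywhere on $K$. We then choose a bounded basis of their orthogonal complement, and mix it with bases of the four subspaces by a Haar matrix. In this way each basis vector of a reserved subspace acts as a small perturbation of a bounded number of the final sections.

The perturbations must be both orthonormal and of Donaldson type. We run Donaldson's construction with random corrections of mean zero, so that the matrix of all correction coefficients is a contraction. Proposition \ref{prop:dil} completes it to a unitary matrix. This leaves uncontrolled half of the sections and a fixed region of $K$. Four rounds, with perturbations of rapidly decreasing size, therefore suffice.

Several ingredients are borrowed. The local theorem and the coloring scheme are Donaldson's \cite{Do96,Do99}. The orthonormalized peak sections come from \cite{SZZ,Sh}. Mixing by Haar matrices is Olevskii's device \cite{Ol}, used in this context in \cite{Bo16}. The Fisher information of a tilted Gaussian measure, which enters Proposition \ref{prop:flat}, is also used in discrepancy theory \cite{AS}.

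\subsection{Organization of the paper}
Section \ref{s:kernel} collects the Bergman kernel estimates and constructs peak sections. Propositions \ref{prop:flat} and \ref{prop:dil} are proved in Section \ref{s:flat}, and the three theorems in Section \ref{s:proofs}. Section \ref{s:ex} treats cusp forms and polynomial systems.

\section{Estimates on Bergman kernel and peak sections}\label{s:kernel}

We write $A\lesssim B$ if $A\leq CB$ for $p\gg0$ with $C$ independent of $p$, and $A\simeq B$ if also $B\lesssim A$. Fix the compact set $K$. After enlarging it, we may assume that it has nonempty interior. Let $K_t$ be its closed $t$-neighborhood, which is compact, and put
\[
d=d_p,\qquad \rho(x,y)=\sqrt p\,\dist(x,y),\qquad \|s\|_\infty=\sup_{K_1}|s|.
\]
The closed balls $\B(x,R)$ and the word ``separated'' refer to $\rho$.

\subsection{Off- and near-diagonal estimates}
Let $B_p(x,y):F_{p,y}\to F_{p,x}$ be the Bergman kernel of $H_p$. We use two consequences of its expansion \cite[Theorems 4.2.1 and 6.1.1]{MM07}, see also \cite[Sections 2 and 5]{DLM}. For all $N,D>0$ there are $C_N,c_D>0$ such that for $p\gg0$ and $x,y\in K_3$,
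\begin{align}
|B_p(x,y)|&\leq C_N\,p^m(1+\rho(x,y))^{-N},\label{eq:decay}\\
|B_p(x,y)v|&\geq c_D\,p^m|v|\qquad\text{if }\rho(x,y)\leq D,\ v\in F_{p,y}.\label{eq:near}
\end{align}
Together with \eqref{eq:dim}, this gives $d\simeq p^m$.

On a $\rho$-ball of fixed radius, $F_p$ has a holomorphic frame in which the metric, its inverse and its rescaled derivatives are bounded uniformly in $p$. The Cauchy estimates therefore give, for $s\in H_p$ and $x\in K_3$,
\begin{equation}\label{eq:cauchy}
\cJ s(x)^2\lesssim p^m\int_{\B(x,1)}|s|^2\,\mathrm{dV}\lesssim\sup_{\B(x,1)}|s|^2.
\end{equation}
Finally, if $Y\subset K_3$ is $1$-separated and $N>2m$, a volume count shows that for $x\in K_3$ and $R\geq0$,
\begin{equation}\label{eq:sum}
\sum_{y\in Y,\ \rho(x,y)\geq R}(1+\rho(x,y))^{-N}\lesssim(1+R)^{2m-N}.
\end{equation}

\subsection{Donaldson's local theorem}
The next statement is the holomorphic case of \cite[Theorem 20]{Do96} for $r=1$ and of \cite[Theorem 12]{Do99} in general. The case $r>m$ reduces to $r=m$ by adding dummy variables.

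\begin{theorem}[Donaldson]\label{thm:don}
There is an integer $P_0=P_0(m,r)\geq1$ with the following property. If $u:\{z\in\C^m:|z|<2\}\to\C^r$ is holomorphic, $|u|\leq1$ and $0<\sigma<1/4$, then there is $w\in\C^r$ with $|w|\leq\sigma$ and
\[
|u(z)+w|+\min_{|v|=1}|du(z)^*v|\geq\sigma\log(1/\sigma)^{-P_0}\qquad\text{for }|z|\leq1.
\]
\end{theorem}

From now on we fix
\begin{equation}\label{eq:N}
P=P_0+1,\qquad N=4mP+2m+1.
\end{equation}

\subsection{Orthonormal peak sections}
For $D\geq1$, take a maximal $D$-separated subset of $K$ and an orthonormal basis of the fiber of $F_p$ at each of its points. Let $\cA$ be the set of pairs $a=(x_a,v_a)$ consisting of such a point and such a basis vector. We say that $a$ lies at $x_a$, and write $\rho(x,a)=\rho(x,x_a)$.

\begin{lemma}\label{lem:peak}
For a suitable fixed $D$ there are $c_1>0$ and, for $p\gg0$, an orthonormal family $(\phi_a)_{a\in\cA}$ in $H_p$ such that
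\begin{equation}\label{eq:phi}
|\phi_a(x)|\lesssim\sqrt d\,(1+\rho(x,a))^{-N}\qquad(x\in K_3),
\end{equation}
and such that for every $x\in K$ and every unit vector $v\in F_{p,x}$,
\begin{equation}\label{eq:rich}
\max_a|\langle\phi_a(x),v\rangle|\geq c_1\sqrt d.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_a=B_p(\cdot,x_a)B_p(x_a,x_a)^{-1/2}v_a$ and $G_{ab}=\langle k_a,k_b\rangle$. The $k_a$ lying at one point are orthonormal, and they all satisfy \eqref{eq:phi}. The matrix norm
\[
\|M\|_*=\max_a\sum_b|M_{ab}|(1+\rho(a,b))^N
\]
is submultiplicative. By \eqref{eq:decay} with exponent $N+2m+1$ and \eqref{eq:sum}, we have $\|G-\mathrm{Id}\|_*\leq C/D$ with $C$ independent of $D$. Fix $D\geq2C$. The binomial series gives $\|G^{-1/2}\|_*\leq\sqrt2$. Hence the sections $\phi_a=\sum_b(G^{-1/2})_{ab}k_b$ are orthonormal and satisfy \eqref{eq:phi}.

Every $x\in K$ is within $\rho$-distance $D$ of a point of the separated set. By \eqref{eq:near}, one of the $k_b$ lying there has $|\langle k_b(x),v\rangle|\gtrsim\sqrt d$. As $k_b$ is a unit vector in the span of the $\phi_a$, we get $\sum_a|\langle\phi_a(x),v\rangle|^2\gtrsim d$. Since $\sum_a|\phi_a(x)|\lesssim\sqrt d$ by \eqref{eq:sum}, the bound \eqref{eq:rich} follows.
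\end{proof}

Note that $\#\cA\leq d$, and that every fixed geodesic ball in $K$ carries $\gtrsim d$ elements of $\cA$.

\section{Flat bases and unitary dilations}\label{s:flat}

\subsection{The Haar system}\label{ss:haar}
Split $\{1,\dots,n\}$ into two intervals whose sizes differ by at most one, and continue in this way until only points remain. For each interval $I$ that is split, let $h_I$ be a real unit vector which is supported on $I$, is constant on each of the two parts and has sum zero. Together with the constant unit vector, the $h_I$ form an orthonormal basis of $\C^n$, the \emph{Haar basis}.

Generation $k$ consists of the intervals obtained after $k$ rounds of splitting. By \emph{level} $\ell\geq0$ we mean generation $\lfloor\log_2n\rfloor-\ell$. The intervals of level $\ell$ partition $\{1,\dots,n\}$, their sizes lie in $[2^\ell,2^{\ell+1}]$, and their number is a power of two in $(2^{-\ell-1}n,2^{-\ell}n]$. For $\ell\geq1$ all of them are split. The two values of $|h_I|$ on $I$ differ by a factor of at most $2$, and at level $\ell$,
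\begin{equation}\label{eq:haar}
\tfrac12\,2^{-\ell/2}\leq|h_I|\leq\sqrt2\,2^{-\ell/2}\qquad\text{on }I.
\end{equation}
In particular $\sum_h|h(j)|\leq6$ for every $j$, where $h$ runs over the Haar basis.

\subsection{A Gaussian vector confined by barriers}
Let $W$ be a complex Hilbert space of dimension $n$, and let $\gamma$ be the Gaussian measure with density $\pi^{-n}e^{-|g|^2}$.

\begin{lemma}\label{lem:gauss}
Let $\nu=F\gamma$ be a probability measure, with $F$ bounded, even and log-concave. For every Hermitian operator $0\leq A<\mathrm{Id}$,
\[
\int e^{\langle Ag,g\rangle}\,d\nu(g)\leq\det(\mathrm{Id}-A)^{-1}.
\]
\end{lemma}

\begin{proof}
The function $y\mapsto\int F(g+y)\,d\gamma(g)$ is even, and it is log-concave by Pr\'ekopa's theorem \cite{Pr}. It is therefore largest at $0$, so that
\[
\int e^{2\re\langle g,y\rangle}\,d\nu(g)=e^{|y|^2}\int F(g+y)\,d\gamma(g)\leq e^{|y|^2}.
\]
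Put $y=A^{1/2}g'$ and integrate with respect to $d\gamma(g')$.
\end{proof}

\begin{lemma}\label{lem:step}
There are absolute constants $C_0,n_*$ with the following property. Let $n\geq n_*$ and $0<\theta\leq2$, and let $(w_i)$ be a finite Bessel family in $W$ with $|w_i|^2\leq\theta$. Then there is a random unit vector $u\in W$ such that
\[
|\langle u,w_i\rangle|^2\leq\frac{C_0\,\theta\log(4/\theta)}{n}\quad\text{for all }i,\qquad
\E|\langle u,y\rangle|^2\geq\frac{|y|^2}{2n}\quad\text{for all }y\in W.
\]
\end{lemma}

\begin{proof}
Let $\epsilon=10^{-3}$ and $t=C_1\theta\log(4/\theta)$, with $C_1$ a large absolute constant. Set $\Psi(x)=(x-1)_+^3/(2-x)$ on $[0,2)$ and $\Psi=+\infty$ on $[2,\infty)$. Then $\Psi$ is convex and nondecreasing, and $e^{-\Psi}$ is $C^2$. The functions $(\Psi'+x\Psi'')e^{-\Psi}$ and $\Psi'^2e^{-\Psi}$ are bounded and vanish on $[0,1]$. Let $g$ be a random vector with density proportional to $e^{-V}$, where
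\[
V(g)=|g|^2+\sum_i\Psi(x_i),\qquad x_i=|\langle g,w_i\rangle|^2/t.
\]
Thus $|\langle g,w_i\rangle|^2\leq2t$ for all $i$.

Fix a unit vector $y$, and let $\partial$ be the holomorphic derivative in the direction $y$. Integration by parts gives $\E[\langle g,y\rangle\,\partial V]=1$ and $\E|\partial V|^2=\E\,\partial\bar\partial V$. By the Cauchy--Schwarz inequality we obtain the Cram\'er--Rao bound
\begin{equation}\label{eq:cr}
\E|\langle g,y\rangle|^2\geq\frac1{\E\,\partial\bar\partial V},\qquad
\partial\bar\partial V=1+\frac1t\sum_i\big(\Psi'(x_i)+x_i\Psi''(x_i)\big)|\langle y,w_i\rangle|^2.
\end{equation}
Let $\nu_i$ be the probability measure defined in the same way with the term $\Psi(x_i)$ omitted. Lemma \ref{lem:gauss}, with $A$ equal to half a projection of rank one, gives $\nu_i(x_i>1)\leq2e^{-t/(2\theta)}$. Hence
\[
\E\big[\Psi'(x_i)+x_i\Psi''(x_i)\big]\leq C\,\frac{\nu_i(x_i>1)}{\nu_i(x_i\leq1)}\leq4C(\theta/4)^{C_1/2}\leq\epsilon t
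\]
if $C_1$ is large. By \eqref{eq:cr} and the Bessel property, $\E|\langle g,y\rangle|^2\geq1-\epsilon$. In particular $\E|g|^2\geq(1-\epsilon)n$.

Lemma \ref{lem:gauss} also gives $\E|\langle g,y\rangle|^4\leq16$. With $A=n^{-1/2}\mathrm{Id}$ and $n\geq4$ it gives $\E\exp((|g|^2-n)/\sqrt n)\leq e$. It follows that $\E\big||g|^2-n\big|\leq\epsilon n+2e\sqrt n$. So for $n\geq n_*$ the event $\Omega=\{n/2\leq|g|^2\leq3n/2\}$ has probability at least $1-3\epsilon$, and
\[
\E\big[|\langle g,y\rangle|^2\,1_\Omega\big]\geq1-\epsilon-4\sqrt{3\epsilon}\geq\tfrac34.
\]
The vector $u=g/|g|$, conditioned on $\Omega$, has the required properties with $C_0=4C_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flat}}
Since $|v_i|\leq1$, we may assume that $d$ is large in terms of $\Lambda$. Put $n_0=\lceil d^{1/5}\rceil$ and
\[
\theta_n=\prod_{k=n+1}^d\Big(1-\frac1{2k}\Big),\qquad\text{so that}\quad\sqrt{n/d}\leq\theta_n\leq\sqrt{2n/d}.
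\]
We choose random orthonormal vectors $g_d,g_{d-1},\dots,g_{n_0+1}$ in this order. Let $\Pi_n$ be the projection onto the orthogonal complement $W_n$ of $g_d,\dots,g_{n+1}$, and set $Y^i_n=|\Pi_nv_i|^2/\theta_n$. If $Y^i_n>2$ for some $i$, we stop. Otherwise we choose $g_n\in W_n$ by Lemma \ref{lem:step}, with $w_i=\Pi_nv_i$ and $\theta=2\theta_n$.

We have $|\Pi_{n-1}v_i|^2=|\Pi_nv_i|^2-|\langle g_n,v_i\rangle|^2$. Hence, as $n$ decreases, the stopped process $Y^i_n$ is a supermartingale starting from $Y^i_d\leq1$. Moreover, $Y^i_{n-1}$ differs from its conditional mean by at most $C(\log d)/n$. By Azuma's inequality, some $Y^i_n$ with $n\geq n_0$ exceeds $2$ with probability at most $\Lambda d\exp(-cn_0/\log^2d)<1$.

Fix an outcome for which this does not happen, and let $g_{n_0},\dots,g_1$ be any orthonormal basis of $W_{n_0}$. Then
\begin{equation}\label{eq:gn}
|\langle g_n,v_i\rangle|^2\leq\frac Cn\Big(\frac nd\Big)^{1/4}\qquad(1\leq n\leq d).
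\end{equation}
For $n>n_0$ this follows from Lemma \ref{lem:step}. For $n\leq n_0$ the left side is at most $2\theta_{n_0}\leq4d^{-2/5}$, while $n^{-3/4}d^{-1/4}\geq d^{-2/5}/2$.

Enumerate the Haar basis of $\C^d$ as $h_1,\dots,h_d$, starting with the constant vector and proceeding by generations. Generation $k$ has indices in $(2^k,2^{k+1}]$, and $|h_n|\leq2\sqrt{n/d}$ by \eqref{eq:haar}. The vectors $u_j=\sum_nh_n(j)g_n$ form an orthonormal basis. At most one $h_n$ in each generation is nonzero at $j$, so \eqref{eq:gn} gives
\[
|\langle u_j,v_i\rangle|\leq\frac{C}{\sqrt d}\sum_{n:\,h_n(j)\neq0}\Big(\frac nd\Big)^{1/8}\leq\frac{C'}{\sqrt d}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:dil}}
If $\|A\|\leq1$, the Halmos dilation
\[
\begin{pmatrix}A&(\mathrm{Id}-AA^*)^{1/2}\\(\mathrm{Id}-A^*A)^{1/2}&-A^*\end{pmatrix}
\]
is unitary. The rows of a contraction form a Bessel family, and so do its columns. By Proposition \ref{prop:flat}, multiplication on the right by a suitable unitary matrix $\mathrm{diag}(\mathrm{Id},Q)$ makes the entries of the upper right block $\mathcal{O}(k^{-1/2})$. The last $k$ rows of the resulting matrix form a $k\times2k$ contraction. Apply Proposition \ref{prop:flat} to its $2k$ columns. Multiplication on the left by a suitable unitary $\mathrm{diag}(\mathrm{Id},Q')$ then makes the entries of these rows $\mathcal{O}(k^{-1/2})$, and it does not change the first $k$ rows. \qed

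\subsection{Bounded bases of subspaces}

\begin{corollary}\label{cor:sub}
There is $C$ such that for $p\gg0$, every subspace $W\subset H_p$ of dimension at least $d/2$ has an orthonormal basis whose members satisfy $\|s\|_\infty\leq C$.
\end{corollary}

\begin{proof}
Let $Y$ be a maximal $\epsilon$-separated subset of $K_2$. By \eqref{eq:cauchy}, we can fix $\epsilon>0$ so small that
\begin{equation}\label{eq:net}
|s(x)|\leq\max_Y|s|+\tfrac12\sup_{\B(x,2)}|s|\qquad(x\in K_2,\ s\in H_p).
\end{equation}
Consider the functionals $s\mapsto p^{-m/2}\langle s(y),v\rangle$ on $W$, where $y\in Y$ and $v$ runs over an orthonormal basis of $F_{p,y}$. There are $\lesssim d$ of them, and by \eqref{eq:cauchy} they form a Bessel family after division by a constant. Proposition \ref{prop:flat} gives an orthonormal basis of $W$ whose members satisfy $\max_Y|s|\lesssim1$. Iterate \eqref{eq:net} $\lfloor\sqrt p/2\rfloor$ times, starting from $K_1$. Since $\sup_{K_2}|s|\lesssim p^{m/2}$, we get $\|s\|_\infty\lesssim1+2^{-\sqrt p/2}p^{m/2}\lesssim1$.
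\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Donaldson's construction with centered corrections}

\begin{lemma}\label{lem:pert}
For every $M\geq1$ there is $\eta(M)>0$ such that the following holds for $p\gg0$. Let $U\subset K$. Let $(\psi_\nu)$ be a finite family in $H_p$, and let $G_\nu\subset\cA$ be pairwise disjoint sets with at most $M$ elements. Assume that
\begin{enumerate}
\item[(a)] $|\psi_\nu(x)|\leq M\sum_{a\in G_\nu}(1+\rho(x,a))^{-N}$ for $x\in K_1$;
\item[(b)] $\max_\nu|\langle\psi_\nu(x),v\rangle|\geq1/M$ for all $x\in U$ and all unit vectors $v\in F_{p,x}$.
\end{enumerate}
Let $(f_i)$ be at most $M$ sections in $H_p$ with $\|f_i\|_\infty\leq M$. Then there is a random vector $c=(c_\nu)$ with $|c_\nu|\leq1$ such that
\begin{equation}\label{eq:subg}
\E\exp(\re\langle c,\xi\rangle)\leq\exp(|\xi|^2/200)\qquad\text{for every vector }\xi,
\end{equation}
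and such that for every outcome and every $i$,
\[
\cT\Big(f_i+\sum_\nu c_\nu\psi_\nu\Big)\geq\eta(M)\qquad\text{on }U.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$. By (a), \eqref{eq:cauchy} and \eqref{eq:sum}, there is $C_2\geq1$ such that for $x\in K_{1/2}$ and $R\geq1$,
\begin{equation}\label{eq:C2}
\sum_\nu\cJ\psi_\nu(x)\leq C_2,\qquad\sum_{\nu:\ \rho(x,G_\nu)\geq R-1}\cJ\psi_\nu(x)\leq C_2R^{2m-N}.
\end{equation}

\noindent\textbf{Step 1: one correction.} Let $y\in U$. Apply (b) $r$ times, each time with $v$ orthogonal to the values at $y$ of the sections already chosen. This gives distinct indices $\nu_1(y),\dots,\nu_r(y)$ for which the bundle map
\[
\Theta_y=(\psi_{\nu_1(y)},\dots,\psi_{\nu_r(y)}):\C^r\to F_p
\]
has determinant of modulus at least $M^{-r}$ at $y$. By \eqref{eq:C2}, there is a fixed $\delta\in(0,1)$ such that $\Theta_y$, $\Theta_y^{-1}$ and $p^{-1/2}\nabla\Theta_y$ are uniformly bounded on $\B(y,5\delta)$. Choose holomorphic coordinates, rescaled from unitary ones at $y$, with $\B(y,\delta)\subset\{|z|\leq1\}$ and $\{|z|<2\}\subset\B(y,5\delta)$.

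Let $f\in H_p$ satisfy $|f|\leq M+C_2$ on $K_{1/2}$. Then $u=\Theta_y^{-1}f$ is a uniformly bounded holomorphic map on $\{|z|<2\}$. Since $f+\Theta_yw=\Theta_y(u+w)$, the Leibniz rule gives
\[
\cT(f+\Theta_yw)\gtrsim|u+w|+\min_{|v|=1}|du^*v|\qquad\text{on }\B(y,\delta).
\]
Call $w\in\C^r$ \emph{good} if $|w|\leq\sigma$ and
\begin{equation}\label{eq:good}
\cT(f+\Theta_yw)\geq\sigma\log(1/\sigma)^{-P}\qquad\text{on }\B(y,\delta).
\end{equation}
For $|w_0|=\sigma/2$, apply Theorem \ref{thm:don} to a fixed multiple of $u+w_0$. Since $P=P_0+1$, there is a good point within $\sigma/4$ of $w_0$ whenever $\sigma\leq\sigma_1$, for a suitable fixed $\sigma_1\leq1/20$. The compact set of good points thus meets every open half-space bounded by a real hyperplane through $0$. So its convex hull contains $0$, and there is a finitely supported law of mean zero on the good points.

\smallskip\noindent\textbf{Step 2: coloring.} Let $Y$ be a maximal $\delta$-separated subset of $U$. A \emph{task} is a pair $(y,i)$ with $y\in Y$. It \emph{uses} the indices $\nu_k(y)$, and we put $G(y)=\bigcup_kG_{\nu_k(y)}$. Since $|\psi_{\nu_k(y)}(y)|\geq1/M$, condition (a) gives $\rho(y,G_{\nu_k(y)})\leq C_3$. Hence each index is used by a bounded number of tasks.

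Let $R\geq C_3+1$. Say that two distinct tasks $(y,i)$ and $(y',i')$ \emph{conflict} if $\rho(y,G(y'))\leq R$ or $\rho(y',G(y))\leq R$. Tasks which use a common index conflict. The ball $\B(y,R)$ meets $\mathcal{O}(R^{2m})$ of the sets $G_\nu$, and $\mathcal{O}(R^{2m})$ points of $Y$ lie within $R$ of $G(y)$. So each task conflicts with $\mathcal{O}(R^{2m})$ others. We color the tasks with $n_1=\lceil C_4R^{2m}\rceil$ colors, so that conflicting tasks get different colors.

Starting from $\sigma_1$, define
\[
\eta_n=\sigma_n\log(1/\sigma_n)^{-P},\qquad\sigma_{n+1}=\eta_n/(8C_2)\leq\sigma_n/2.
\]
The numbers $\lambda_n=\log(1/\sigma_n)$ satisfy $\lambda_{n+1}=\lambda_n+P\log\lambda_n+\log(8C_2)\leq\lambda_n+C\sqrt{\lambda_n}$. Hence $\lambda_n\leq Cn^2$, and $\lambda_n^P\leq CR^{4mP}$ for $n\leq n_1$, with $C$ independent of $R$. By \eqref{eq:N}, we can fix $R$ so large that
\begin{equation}\label{eq:R}
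C_2R^{2m-N}\sigma_n\leq\eta_n/2\qquad(n\leq n_1).
\end{equation}

\noindent\textbf{Step 3: the random vector.} Start with $c=0$ and treat the colors $n=1,\dots,n_1$ in turn. At stage $n$, for each task $(y,i)$ of color $n$, draw $w$ from the law of Step 1 with $\sigma=\sigma_n$ and $f=f_i+\sum c_\nu\psi_\nu$. Here $c$ is the vector at the beginning of the stage, and the draws are conditionally independent. Then add the components of each $w$ to the coordinates of $c$ used by its task. Each coordinate changes at most once per stage, so $|c_\nu|\leq\sum\sigma_n\leq1/10$ throughout. Thus Step 1 applies at every stage.

Consider a task $(y,i)$ of color $n$. By \eqref{eq:good}, its own correction gives $\cT\geq\eta_n$ on $\B(y,\delta)$ for the $i$-th section. By \eqref{eq:lip}, \eqref{eq:C2} and \eqref{eq:R}, the other corrections of color $n$ cost at most $\eta_n/2$ there. The later stages cost at most $C_2\sum_{k>n}\sigma_k\leq\eta_n/4$. The balls $\B(y,\delta)$ cover $U$, so we may take $\eta(M)=\min_{n\leq n_1}\eta_n/4$.

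Within a stage, the corrections are conditionally independent and centered, and they act on disjoint coordinates. By Hoeffding's lemma, stage $n$ multiplies the left side of \eqref{eq:subg} by at most $\exp(\sigma_n^2|\xi|^2/2)$. Since $\sum\sigma_n^2\leq1/100$, the bound \eqref{eq:subg} follows.
\end{proof}

\subsection{The reserved subspaces}
Fix three geodesic balls $O_0,O_1,O_2\subset K$ with disjoint closures. For $b=1,2$ put
\[
U_b=\big\{x\in K:\dist(x,O_b)\geq\tfrac12\dist(O_1,O_2)\big\},\qquad\text{so that }K=U_1\cup U_2.
\]
Let $q=q(\ell)$ be the number of intervals of level $\ell$ in $\{1,\dots,d\}$. Recall that $2^{-\ell-1}d<q\leq2^{-\ell}d$.

\begin{lemma}\label{lem:res}
There are constants $\ell_*\geq2$ and $C_5$ with the following property. For each fixed $\ell>\ell_*$, each $b\in\{1,2\}$ and $p\gg0$, there are orthonormal sections $\psi_1,\dots,\psi_q\in H_p$ and pairwise disjoint sets $G_\nu\subset\cA$ with at most $2^{\ell+3}$ elements such that:
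\begin{enumerate}
\item[(i)] $|\psi_\nu(x)|\leq C_5\sqrt q\,\sum_{a\in G_\nu}(1+\rho(x,a))^{-N}$ for $x\in K_1$;
\item[(ii)] $\max_{\nu\leq q/2}|\langle\psi_\nu(x),v\rangle|\geq\sqrt q/C_5$ for all $x\in U_b$ and all unit vectors $v\in F_{p,x}$;
\item[(iii)] $G_\nu$ lies in $O_b$ for $\nu>q/2$.
\end{enumerate}
Moreover, their spans satisfy $V(\ell,b)\perp V(\ell',b')$ whenever $\ell'>\ell+\ell_*+2$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:sum}, there is $R_0$ such that
\begin{equation}\label{eq:R0}
\sum_{a:\ \rho(x,a)\geq R_0}|\phi_a(x)|\leq\tfrac14c_1\sqrt d\qquad(x\in K).
\end{equation}
Divide $\cA$ into the part lying in $O_1$, the part lying in $O_2$, and the rest, which includes the part lying in $O_0$. Each of the three has $\gtrsim d$ elements. In each, join two elements if their $\rho$-distance is less than $2R_0$. The resulting graphs have degree at most some fixed $\Delta$. The Hajnal--Szemer\'edi theorem \cite{HS} says that such a graph has a proper coloring with $\Delta+1$ colors whose classes differ in size by at most one. We obtain a partition of $\cA$ into $3(\Delta+1)$ classes, each of which is $2R_0$-separated and has $\gtrsim d$ elements.

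Order each class. For each vector $h$ of its Haar basis set $\psi_h=\sum_ah(a)\phi_a$, and let $G_h$ be the support of $h$. All these sections, over all classes, are orthonormal.

List first the $\psi_h$ of level $\ell+2$ from the classes outside $O_b$. There are at most $2^{-\ell-2}d<q/2$ of them. Complete the list to length $q$ by sections $\psi_h$ of level $\ell-\ell_*$ from the classes in $O_b$. There are $\gtrsim2^{\ell_*-\ell}d$ of these, which is enough if $\ell_*$ is a large constant. The supports are disjoint, and (iii) holds. Property (i) follows from \eqref{eq:haar} and \eqref{eq:phi}, with a constant independent of $\ell$. The orthogonality statement holds because the two lists then use different levels.

For (ii), choose $a$ as in \eqref{eq:rich}. By \eqref{eq:R0} we have $\rho(x,a)<R_0$, so $a$ lies outside $O_b$ for $p\gg0$. Let $h$ be the Haar vector of level $\ell+2$ whose support contains $a$. All other elements of $G_h$ are at $\rho$-distance at least $R_0$ from $x$. Hence
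\[
|\langle\psi_h(x),v\rangle|\geq|h(a)|\Big(c_1\sqrt d-2\cdot\tfrac14c_1\sqrt d\Big)\geq\tfrac18c_1\sqrt{2^{-\ell}d}\geq\tfrac18c_1\sqrt q.\qedhere
\]
\end{proof}

Let $J_1,J_2$ be the two intervals of generation one in $\{1,\dots,d\}$. For $p\gg0$, each contains exactly $q/2$ intervals of level $\ell$. The next lemma describes one round of the construction.

\begin{lemma}\label{lem:round}
There is a constant $C_6$, and for each $\ell>\ell_*$ and $C_*>0$ a number $\eta(\ell,C_*)>0$, such that the following holds for $p\gg0$. Let $e,b\in\{1,2\}$, and let $s_1,\dots,s_d\in H_p$ satisfy $\|s_j\|_\infty\leq C_*$. Then $V(\ell,b)$ has an orthonormal basis $(g_I)$, indexed by the intervals of level $\ell$ in $\{1,\dots,d\}$, such that $\|g_I\|_\infty\leq C_6$ for all $I$ and
\[
\cT\big(s_j+h_I(j)g_I\big)\geq\eta(\ell,C_*)\quad\text{on }U_b,\qquad\text{whenever }j\in I\subset J_e.
\]
\end{lemma}

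\begin{proof}
Put $k=q/2$. For each of the $k$ intervals $I\subset J_e$ of level $\ell$, apply Lemma \ref{lem:pert} to the set $U_b$, the family $(q^{-1/2}\psi_\nu)_{\nu\leq k}$ and the sections $f_j=s_j/h_I(j)$, $j\in I$. By Lemma \ref{lem:res} and \eqref{eq:haar}, its hypotheses hold with $M$ depending only on $\ell$ and $C_*$. Take the resulting random vectors $c^I$ to be independent, and form the $k\times k$ matrix $A_{\nu I}=q^{-1/2}c^I_\nu$.

For unit vectors $\xi,\zeta\in\C^k$ and real $t$, \eqref{eq:subg} gives $\E\exp(t\re\langle A\xi,\zeta\rangle)\leq\exp(t^2/(200q))$. So $\re\langle A\xi,\zeta\rangle>1/2$ with probability at most $e^{-12q}$. The unit sphere of $\C^k$ has a $1/4$-net with at most $9^q$ points, and $\|A\|$ is at most twice the maximum of $\re\langle A\xi,\zeta\rangle$ over this net. Since $9^{2q}e^{-12q}<1$, we can fix an outcome with $\|A\|\leq1$.

By Proposition \ref{prop:dil}, $A$ extends to a $q\times q$ unitary matrix $(Q_{\nu I})$ whose entries are all at most $Cq^{-1/2}$ in modulus, with $C$ absolute. We index its last $k$ columns by the intervals outside $J_e$. The sections
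\[
g_I=\sum_{\nu=1}^qQ_{\nu I}\psi_\nu
\]
form an orthonormal basis of $V(\ell,b)$. By (i), \eqref{eq:sum} and the disjointness of the $G_\nu$, we have $\|g_I\|_\infty\leq C_6$, with $C_6$ independent of $\ell$ and $C_*$.

For $I\subset J_e$ we have $g_I=\sum_{\nu\leq k}c^I_\nu q^{-1/2}\psi_\nu+g'_I$, where $g'_I$ involves only indices $\nu>k$. The corresponding sets $G_\nu$ lie in $O_b$, at $\rho$-distance $\gtrsim\sqrt p$ from $U_b$. So $\cJ g'_I\lesssim p^{-1/2}$ on $U_b$, by (i), \eqref{eq:cauchy} and \eqref{eq:sum}. For $j\in I$ and $p\gg0$, \eqref{eq:lip} now gives
\[
\cT(s_j+h_I(j)g_I)=|h_I(j)|\,\cT(f_j+g_I)\geq\tfrac14\,2^{-\ell/2}\eta(M)\qquad\text{on }U_b.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $C_7$ be the larger of $C_6$ and the constant of Corollary \ref{cor:sub}, and set $C_*=6C_7$. By \eqref{eq:cauchy} and \eqref{eq:haar}, there is $C_8$ such that
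\begin{equation}\label{eq:small}
\cJ(h_I(j)g)\leq C_8\,2^{-\ell/2}\quad\text{on }K,\qquad\text{if $I$ has level $\ell$ and }\|g\|_\infty\leq C_7.
\end{equation}
None of these constants depends on the level. We can therefore fix integers $\ell_1,\dots,\ell_4$ successively, independently of $p$, such that $\ell_1>\ell_*$ and
\begin{equation}\label{eq:levels}
\ell_{n+1}>\ell_n+\ell_*+2,\qquad 6C_8\,2^{-\ell_{n+1}/2}\leq\min_{n'\leq n}\eta(\ell_{n'},C_*).
\end{equation}
Let $(e_n,b_n)$, $n=1,\dots,4$, enumerate $\{1,2\}^2$. For $p\gg0$ the spaces $V_n=V(\ell_n,b_n)$ are mutually orthogonal, and their total dimension is at most $d\sum_n2^{-\ell_n}\leq d/2$. Let $V_0$ be the orthogonal complement of their sum in $H_p$.

For $n\geq1$, the dimension of $V_n$ is the number of Haar vectors of level $\ell_n$ in $\C^d$. So $\dim V_0$ is the cardinality of the set $\mathcal{H}_0$ of the remaining Haar vectors. By Corollary \ref{cor:sub}, $V_0$ has an orthonormal basis $(g_h)_{h\in\mathcal{H}_0}$ with $\|g_h\|_\infty\leq C_7$. Put
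\[
s^{(0)}_j=\sum_{h\in\mathcal{H}_0}h(j)g_h\qquad(1\leq j\leq d).
\]
For $n=1,\dots,4$, apply Lemma \ref{lem:round} with $(\ell,e,b)=(\ell_n,e_n,b_n)$ to the sections $s^{(n-1)}_j$. It gives an orthonormal basis $(g_I)$ of $V_n$, and we set
\[
s^{(n)}_j=s^{(n-1)}_j+h_I(j)g_I,\qquad\text{where $I\ni j$ has level }\ell_n.
\]
Since $\sum_h|h(j)|\leq6$, we have $\|s^{(n)}_j\|_\infty\leq C_*$ at every step, as the lemma requires.

Let $S^p_j=s^{(4)}_j$. Writing $g_{h_I}=g_I$, we have $S^p_j=\sum_hh(j)g_h$, where $h$ runs over the whole Haar basis. The family $(g_h)$ is an orthonormal basis of $H_p$ and the matrix $(h(j))$ is orthogonal. Hence $(S^p_j)$ is an orthonormal basis of $H_p$, bounded by $C_*$ on $K_1$.

Given $j$ and $x\in K$, choose $n$ with $j\in J_{e_n}$ and $x\in U_{b_n}$. Then $\cT s^{(n)}_j(x)\geq\eta(\ell_n,C_*)$. By \eqref{eq:lip}, \eqref{eq:small} and \eqref{eq:levels}, the at most three later rounds cost at most half of this. Thus \eqref{eq:main} holds with $C=C_*$ and $\eta=\frac12\min_n\eta(\ell_n,C_*)$. \qed

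\subsection{Proof of Theorem \ref{thm:zeros}}
Choose a relatively compact open set $U'\supset\overline U$. Apply Theorem \ref{thm:main} to a compact neighborhood $K$ of $\overline{U'}$, and let $s$ be a member of the basis. We prove (c) and (d) on $U'$.

Let $\B(x,5)\subset K$. Since $\cJ s(x)\geq\eta$, \eqref{eq:cauchy} gives a point $x'\in\B(x,1)$ with $|s(x')|\gtrsim1$. On $\B(x,5)$ the function $\log|s|$ is bounded above, and it differs from a plurisubharmonic function by a uniformly bounded one. The sub-mean inequality on a coordinate ball centered at $x'$ and containing $\B(x,1)$ therefore yields
\begin{equation}\label{eq:log}
\int_{\B(x,1)}\big|\log|s|\big|\,\mathrm{dV}\lesssim p^{-m}.
\end{equation}
Summing over a covering gives $\int_{U'}|\log|s||\,\mathrm{dV}\lesssim1$. Now (c) follows from the Poincar\'e--Lelong formula
\begin{equation}\label{eq:PL}
\big([\Div(s)]-p\,c_1(L,h),\varphi\big)=\frac i\pi\int_X\log|s|\;\partial\bar\partial\varphi.
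\end{equation}

For (d), put $\mathcal{N}_t=\{x:\rho(x,\partial W)\leq t\}$. Take a partition of unity near $\overline{U'}$, subordinate to $\rho$-balls of radius $1/8$ with bounded overlap, whose second derivatives are $\mathcal{O}(p)$. Let $\chi_-$ be the sum of the functions whose ball is contained in $W$, and $\chi_+$ the sum of those whose ball meets $W$. Then $\chi_-\leq1_W\leq\chi_+$, with equality outside $\mathcal{N}_{1/4}$. Apply \eqref{eq:PL} to $\varphi=\chi_\pm c_1(L,h)^{m-1}/(m-1)!$. Since $c_1(L,h)$ is closed, the left side of (d) is
\[
\lesssim\Vol^L_{2m}(\mathcal{N}_{1/4})+\int_{\mathcal{N}_{1/4}}\big|\log|s|\big|\,\mathrm{dV}.
\]
Cover $\mathcal{N}_{1/4}$ by the balls of radius $1$ about a maximal $1/2$-separated subset of $\partial W$. There are $\lesssim p^m\Vol^L_{2m}(\mathcal{N}_1)$ of them, so \eqref{eq:log} proves (d).

If $x\in U$ and $\B(x,R)$ contains no zero, then (d) gives $R^{2m}\leq CR^{2m-1}$ for each fixed $R\geq1$ and $p\gg0$, with $C$ independent of $R$. This fails for a large fixed $R$, which proves the first assertion of (a). The upper bound in (a) follows from $\cJ s\lesssim1$.

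Finally, in rescaled coordinates and a frame as in Section \ref{s:kernel}, $s$ is a holomorphic function with bounded second derivatives, whose gradient is $\gtrsim1$ wherever $|s|$ is below a small constant. This gives (b). At such a point $x$, Rouch\'e's theorem on the complex line of steepest growth gives a zero within $\rho$-distance $C|s(x)|$. At all other points $|s(x)|\gtrsim1\gtrsim\rho(x,Z_s)$. This proves the lower bound in (a). \qed

\subsection{Proof of Theorem \ref{thm:ld}}
Let $(S_j)$ be a basis from Theorem \ref{thm:main}. We may assume that it satisfies \eqref{eq:main} with constants $C/2$ and $2\eta$. If $Q$ is unitary and $\|Q-\mathrm{Id}\|\leq\delta$, then $\cJ(QS_j-S_j)\lesssim\delta p^{m/2}$ on $K$, by \eqref{eq:cauchy}. So $(QS_j)$ satisfies \eqref{eq:main} when $\delta=cp^{-m/2}$ with $c$ small. A volume count in the space of matrices shows that the unitary group is covered by $(3/\delta)^{2d^2}$ balls of radius $\delta$ centered in the group. Each of them therefore has Haar measure at least $(\delta/3)^{2d^2}$. This is the lower bound.

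For the upper bound, fix any $\eta>0$. For an orthonormal basis $S=(S_j)$ put
\[
\Phi(S)=\Big(\sum_{j=1}^d\int_K(\eta-\cT S_j)_+^2\,\mathrm{dV}\Big)^{1/2}.
\]
By \eqref{eq:lip} and \eqref{eq:cauchy}, $|\Phi(S)-\Phi(S')|^2\lesssim\sum_j\|S_j-S'_j\|_{\mathcal{L}^2}^2$. The concentration inequality on the unitary group, for functions that are Lipschitz in the Hilbert--Schmidt norm \cite{Me}, gives
\begin{equation}\label{eq:conc}
\mathbf{P}_p(|\Phi-\E\Phi|\geq t)\leq2e^{-cdt^2}.
\end{equation}
For $x\in K$, the $1$-jet of $s$ at $x$ depends only on the projection $\Pi s$ onto a subspace of dimension $r(m+1)$, and $\cJ s(x)\lesssim\sqrt d\,\|\Pi s\|$. For a uniformly distributed unit vector $s$, the law of $\sqrt d\,\Pi s$ depends only on $d$ and tends to a standard Gaussian. So $\cT S_j(x)\leq\eta/2$ with probability $\gtrsim1$, uniformly in $x$ and $j$. Thus $\E\Phi^2\gtrsim d$. By \eqref{eq:conc} the variance of $\Phi$ is $\mathcal{O}(1/d)$, so $\E\Phi\gtrsim\sqrt d$. A second application of \eqref{eq:conc} gives $\mathbf{P}_p(\Phi=0)\leq2e^{-cd^2}$, and $d\simeq p^m$. \qed

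\section{Cusp forms and polynomial systems}\label{s:ex}

\subsection{Cusp forms on hyperbolic surfaces of finite volume}
Let $\Gamma\subset\operatorname{PSL}(2,\mathbb{R})$ be a Fuchsian group of finite covolume without elliptic elements, and let $\Sigma=\Gamma\backslash\mathbb{H}$. With the Petersson scalar product, the space $\mathcal{S}^\Gamma_{2p}$ of cusp forms of weight $2p$ is isometric to $H^0_{(2)}(\Sigma,K_\Sigma^p)$, see \cite[Section 4]{DLM}. Conditions \eqref{eq:hyp} and \eqref{eq:dim} hold for $L=K_\Sigma$ with the hyperbolic metric.

\begin{corollary}
For every relatively compact open set $U\subset\Sigma$ and $p\gg0$, the space $\mathcal{S}^\Gamma_{2p}$ has a Petersson orthonormal basis satisfying the conclusions of Theorem \ref{thm:zeros}. In $U$, every member has uniformly bounded pointwise norm, and its zeros are simple, $cp^{-1/2}$-separated and $Cp^{-1/2}$-dense in the hyperbolic metric.
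\end{corollary}

\begin{remark}
If $\Sigma$ has a cusp, \eqref{eq:main} cannot hold on all of $\Sigma$. Indeed, $\sup_\Sigma B_p(x,x)\simeq p^{3/2}$ by \cite{AMM}, so every orthonormal basis has a member whose supremum is $\gtrsim p^{1/4}$.
\end{remark}

\subsection{Polynomial systems}
Let $X=\mathbb{P}^m$ and $L=\mathcal{O}(1)$ with the Fubini--Study metric, and let $E$ be trivial of rank $r$. Then $H_p$ is the space of homogeneous polynomial maps $\C^{m+1}\to\C^r$ of degree $p$, with a fixed multiple of the $\mathcal{L}^2$ norm of the sphere.

For $r=m+1$, Theorem \ref{thm:main} gives an orthonormal basis of maps satisfying $\eta|z|^p\leq|f(z)|\leq C|z|^p$ on all of $\C^{m+1}$.

For $r=m$, the Shub--Smale condition number of $f$ is the product of its Bombieri--Weyl norm, which is $\simeq p^{m/2}\|f\|_{\mathcal{L}^2}$, and the maximum of $\|(p^{-1/2}\nabla f)^{-1}\|$ over its zeros. We thus obtain an orthonormal basis of systems which all have condition number $\mathcal{O}(p^{m/2})$. For $m=1$ this is the optimal order, which was attained by one explicit polynomial in each degree in \cite{BEMO}.

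\end{document}
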